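\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}

\def\ass{\operatorname{Ass}}
\def\ann{\operatorname{Ann}}
\def\depth{\operatorname{depth}}
\def\grade{\operatorname{grade}}
\def\height{\operatorname{ht}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\spec{\operatorname{Spec}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\V{\mathrm{V}}

\begin{document}
\title{Uniform stability of depths via Koszul homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an ideal of a commutative noetherian ring $R$, and let $M$ be a finitely generated $R$-module.
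Kimura proved, under any one of seven hypotheses on $R$ or $M$, that the depth of $(M/I^tM)_\p$ is constant in $t$ beyond a bound independent of the prime ideal $\p$.
We give a short proof which needs none of these hypotheses.
It uses only generic freeness and the basic properties of the Koszul complex.
\end{abstract}
\maketitle

\section{Introduction}

Every ring in this paper is commutative and noetherian.
Fix a ring $R$, an ideal $I$ and a finitely generated $R$-module $M$.
Brodmann showed that $\ass_R(M/I^tM)$ is independent of $t$ for large $t$ \cite{B}, and that so is the grade of a given ideal on $M/I^tM$ \cite{Br}; see also Kodiyalam \cite{Ko}.
In particular, for each prime ideal $\p$ the sequence $\depth(M/I^tM)_\p$ is eventually constant.

Our concern is whether these sequences all become constant at a common index.
Rotthaus and \c{S}ega \cite{RS} showed that they do for a Cohen--Macaulay module $M$ over an excellent ring, provided that some element of $I$ is $M$-regular.
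Kimura \cite[Theorem 1.1]{Ki1} obtained the same conclusion when $M$ or some $M/I^nM$ with $n>0$ is Cohen--Macaulay, and when $R/(I+\ann_R(M))$ is a homomorphic image of a Cohen--Macaulay ring, semi-local, excellent, quasi-excellent and catenary, or acceptable.
(The journal version of \cite{Ki1} covers CM-excellent rings.)
These proofs establish that codepth loci of graded modules are open, deduce stability for the modules $I^tM/I^{t+1}M$, and then transfer it to $M/I^tM$.

We give a direct argument which treats all these cases at once.
In fact it applies to every ring; as far as we know, the statement is new in this generality.

\begin{thm}[Theorem \ref{uniform}]\label{main}
For every ring $R$, ideal $I$ and finitely generated $R$-module $M$, one can find $k>0$ with
$$
\depth(M/I^tM)_\p=\depth(M/I^kM)_\p
$$
whenever $t\ge k$ and $\p\in\spec(R)$.
\end{thm}

The idea is that, for a prime ideal $\p\supseteq I$, the equality
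$$
\depth(M/I^tM)_\q=\depth(M/I^tM)_\p+\depth(R/\p)_\q
$$
holds for all large $t$ on one nonempty open set of primes $\q\in\V(\p)$.
The last term may vary badly with $\q$, but it does not involve $t$, so we never have to control it.
Noetherian induction then gives the theorem.
No use is made of dimension, catenarity, openness of loci or completion, nor of any earlier stability theorem.
Generic freeness, which is also used in \cite{Ki1}, is applied once.

The ingredients have the following precedents.
For a single module, the equality above is due to Grothendieck \cite[(6.10.6)]{G}.
Herzog and Hibi \cite[Section 1]{HH} use Koszul homology of graded modules to prove stability of depth at one maximal ideal.
The closest argument is in Kimura's sequel \cite[Lemmas 3.1, 3.2 and Proposition 3.4]{Ki2}, which studies Bass numbers by combining noetherian induction with generic projectivity of $\Ext^i_R(R/\p,M/I^tM)$, uniformly in $t$.
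The comparison of Bass numbers there uses a spectral sequence, and requires $R/\p$ to be finite-dimensional and Gorenstein on a nonempty open set.
We use the same scheme with Koszul homology in place of $\Ext$.
Only finitely many homological degrees then occur, and the comparison of depths requires nothing of $R/\p$.

Section 2 lists the standard facts that we quote and proves a depth formula.
Section 3 establishes stability on an open subset of $\V(\p)$.
Section 4 deduces Theorem \ref{main}, and ends with a corollary and an example.

\section{Notation and lemmas}

We begin by fixing notation and recalling what we need about Koszul complexes.

\begin{dfn}
Let $N$ be an $R$-module and $\bm{x}=x_1,\ldots,x_n$ a sequence in $R$.
We write $H_i(\bm{x};N)$ for the $i$th Koszul homology module, and put
$$
h(\bm{x};N)=\sup\{i\mid H_i(\bm{x};N)\ne0\}.
$$
By convention $\sup\emptyset=-\infty$, and the zero module has depth $\infty$.
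The set of prime ideals containing an ideal $J$ is written $\V(J)$.
\end{dfn}

Put $J=(x_1,\ldots,x_n)$.
The following properties can be found in \cite[Section 1.6]{BH}; the last one is \cite[Theorems 1.6.16 and 1.6.17]{BH}.
\begin{enumerate}
\item[(K1)] The module $H_i(\bm{x};N)$ is annihilated by $J$, and is zero unless $0\le i\le n$.
Koszul homology commutes with direct sums and localization, and a short exact sequence of modules induces a long exact sequence in Koszul homology.
\item[(K2)] For each $y\in R$ and each $i$ there is an exact sequence
$$
H_i(\bm{x};N)\xrightarrow{\pm y}H_i(\bm{x};N)\to H_i(\bm{x},y;N)\to H_{i-1}(\bm{x};N)\xrightarrow{\pm y}H_{i-1}(\bm{x};N).
$$
\item[(K3)] Let $N$ be finitely generated with $JN\ne N$, and put $h=h(\bm{x};N)$.
Then every maximal $N$-regular sequence $\bm{z}$ in $J$ has length $n-h$, and $H_h(\bm{x};N)\simeq\Hom_R(R/J,N/\bm{z}N)$.
\end{enumerate}

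We also quote Grothendieck's generic freeness lemma.

\begin{lem}[{\cite[Theorem 24.1]{Mat}}]\label{free}
Let $D$ be a noetherian domain, $B$ a finitely generated $D$-algebra, and $H$ a finitely generated $B$-module.
Then $H_f$ is a free $D_f$-module for some nonzero $f\in D$.
\end{lem}

The next lemma computes depth when the Koszul homology is free.
Its case $N=R$ is obtained by a different method in \cite[Remark 7.5]{GJT}.

\begin{lem}\label{formula}
Let $(R,\m)$ be a local ring, $\bm{x}=x_1,\ldots,x_n$ a sequence in $\m$, and $N$ a finitely generated $R$-module.
If every $H_i(\bm{x};N)$ is free over $S=R/\bm{x}R$, then
$$
\depth N=n-h(\bm{x};N)+\depth S.
$$
\end{lem}

\begin{proof}
Both sides are $\infty$ if $N=0$, so let $N\ne0$.
Put $h=h(\bm{x};N)$.
We use induction on $\depth S$.

Suppose $\depth S=0$, and take a maximal $N$-regular sequence $\bm{z}$ in $\bm{x}R$.
By (K3), the nonzero free $S$-module $H_h(\bm{x};N)$ embeds in $N/\bm{z}N$.
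Since $R/\m$ embeds in $S$, it embeds in $N/\bm{z}N$ too.
Thus $\bm{z}$ is a maximal $N$-regular sequence in $\m$, and $\depth N=n-h$.

Suppose $\depth S>0$, and take an $S$-regular element $y\in\m$.
It acts injectively on free $S$-modules, so (K2) gives $H_i(\bm{x},y;N)\simeq H_i(\bm{x};N)/yH_i(\bm{x};N)$.
This is a free $S/yS$-module of the same rank as the $S$-module $H_i(\bm{x};N)$.
Hence $h(\bm{x},y;N)=h$, and the induction hypothesis for the sequence $\bm{x},y$ gives $\depth N=(n+1)-h+(\depth S-1)$.
\end{proof}

\section{The generic stability of depths}

From now on $R$ is any ring, $I$ is an ideal and $M$ is a finitely generated $R$-module.
This section contains the main step of the proof.

\begin{prop}\label{generic}
Let $\p$ be a prime ideal containing $I$.
There exist $f\in R\setminus\p$ and $k>0$ such that
$$
\depth(M/I^tM)_\q=\depth(M/I^kM)_\p+\depth(R/\p)_\q
$$
for all $t\ge k$ and all $\q\in\V(\p)$ with $f\notin\q$.
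\end{prop}

\begin{proof}
Choose generators $\bm{x}=x_1,\ldots,x_n$ of $\p$, and abbreviate $H_i(\bm{x};-)$ to $H_i(-)$.
The Rees module $\bigoplus_{t\ge0}I^tM$ is finitely generated over the noetherian ring $A=R[IT]$, where $aT$ acts as the multiplication $I^tM\to I^{t+1}M$ by $a\in I$.
Therefore its total Koszul homology
$$
H=\bigoplus_{t\ge0}\bigoplus_{i=0}^nH_i(I^tM)
$$
is a finitely generated $A/\p A$-module, graded by $t$.
Choose $c\ge0$ such that $H$ is generated in degrees at most $c$.
Then
\begin{equation}\label{gen}
H_i(I^tM)=IT\cdot H_i(I^{t-1}M)\quad\text{for all $t>c$ and all $i$}.
\end{equation}
So for $t>c$ the module $H_i(I^tM)$ is generated by classes $[az]$, where $a\in I$ and $z$ is a Koszul cycle with coefficients in $I^{t-1}M$.
The image of such a class in $H_i(M)$ is $a[z]$, which is zero because $a\in\p$.
Thus all the maps $H_i(I^tM)\to H_i(M)$ vanish.
(Artin--Rees arguments of this kind are classical; compare \cite{L}.)
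The long exact sequence of $0\to I^tM\to M\to M/I^tM\to0$ therefore breaks into exact sequences of $R/\p$-modules
\begin{equation}\label{ses}
0\to H_i(M)\to H_i(M/I^tM)\to H_{i-1}(I^tM)\to0\qquad(t>c).
\end{equation}

We first choose $k$.
Consider the finite sets
$$
\Lambda_t=\{i\mid H_i(M/I^tM)_\p\ne0\}.
$$
For $t>c$, the vanishing of $H_{i-1}(I^tM)_\p$ implies that of $H_{i-1}(I^{t+1}M)_\p$ by \eqref{gen}, and so $\Lambda_{t+1}\subseteq\Lambda_t$ by \eqref{ses}.
Hence there is $k>c$ with $\Lambda_t=\Lambda_k$ for all $t\ge k$.

Next, use Lemma \ref{free} to choose $f\in R\setminus\p$ such that $H_f$ is free over $(R/\p)_f$.
Let $t\ge k$, and let $\q\in\V(\p)$ with $f\notin\q$.
Then $H_\q$ is free over the local domain $S=(R/\p)_\q$.
Both outer terms of \eqref{ses} are direct summands of the $R/\p$-module $H$, since $M=I^0M$.
Their localizations at $\q$ are thus projective, hence free, over $S$.
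Consequently $H_i(M/I^tM)_\q$ is free over $S$ for every $i$.
A free $S$-module is nonzero exactly when its localization at $\p$ is nonzero, so $H_i(M/I^tM)_\q\ne0$ if and only if $i\in\Lambda_t=\Lambda_k$.
Lemma \ref{formula}, applied over $R_\q$, now gives
$$
\depth(M/I^tM)_\q=n-\sup\Lambda_k+\depth(R/\p)_\q.
$$
As $(R/\p)_\p$ is a field, the case $\q=\p$, $t=k$ of this equality identifies $n-\sup\Lambda_k$ with $\depth(M/I^kM)_\p$.
\end{proof}

\section{The uniform stability of depths}

It remains to cover the spectrum by finitely many sets on which the depths stabilize together.

\begin{thm}\label{uniform}
For every ring $R$, ideal $I$ and finitely generated $R$-module $M$, one can find $k>0$ with
\begin{equation}\label{goal}
\depth(M/I^tM)_\q=\depth(M/I^kM)_\q
\end{equation}
whenever $t\ge k$ and $\q\in\spec(R)$.
\end{thm}

\begin{proof}
Call a subset $Z$ of $\spec(R)$ \emph{good} if there is $k>0$ such that \eqref{goal} holds for all $t\ge k$ and $\q\in Z$.
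A finite union of good sets is good: take the largest of the integers $k$.
The complement of $\V(I)$ is good, because all the localizations of $M/I^tM$ vanish there.

Assume that $\V(I)$ is not good.
Among the ideals $\p\supseteq I$ for which $\V(\p)$ is not good, choose a maximal one.
It is proper, as the empty set is good.
It is prime, for if $a,b\notin\p$ and $ab\in\p$, then $\V(\p)=\V(\p+aR)\cup\V(\p+bR)$ would be good.
Proposition \ref{generic} provides $f\notin\p$ such that $\{\q\in\V(\p)\mid f\notin\q\}$ is good.
The rest of $\V(\p)$ is $\V(\p+fR)$, which is good by the maximality of $\p$.
So $\V(\p)$ is good, a contradiction.
\end{proof}

The theorem contains all seven cases of \cite[Theorem 1.1]{Ki1}.
It also gives back Brodmann's theorems \cite{B,Br}, with a single bound for all ideals $J$; compare \cite[Corollary 4.8]{Ki1}.

\begin{cor}
Let $k$ be as in Theorem \ref{uniform}, and let $t\ge k$.
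Then $\ass_R(M/I^tM)=\ass_R(M/I^kM)$, and $\grade(J,M/I^tM)=\grade(J,M/I^kM)$ for every ideal $J$.
\end{cor}

\begin{proof}
For a finitely generated module $N$ one has $\ass_R(N)=\{\q\mid\depth N_\q=0\}$, and $\grade(J,N)=\inf\{\depth N_\q\mid\q\in\V(J)\}$ by \cite[Proposition 1.2.10]{BH}.
\end{proof}

The following variant of \cite[Example 4.6]{Ki1} shows that the element $f$ in Proposition \ref{generic} is needed.

\begin{ex}
Let $R=K[x,y]$ with $K$ a field, $I=\p=(x)$, and $M=R/(x^my)$ with $m>0$.
Then $M/I^tM=R/(x^t,x^my)$.
At a prime $\q\in\V(\p)$ not containing $y$, this module localizes to $R_\q/(x^{\min\{t,m\}})$, which has depth $\height\q-1=\depth(R/\p)_\q$ for every $t>0$.
So the proposition holds with $f=y$ and $k=1$.
At the remaining point $\q=(x,y)$ of $\V(\p)$, the depth is $1$ for $0<t\le m$.
For $t>m$ it is $0$, because the class of $x^{t-1}$ is nonzero and is annihilated by $\q$.
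The formula of the proposition, whose right-hand side equals $1$ there, thus fails at this point for every choice of $k$.
The least integer $k$ satisfying Theorem \ref{uniform} is $m+1$.
\end{ex}

\end{document}
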